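\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bs}{{\bf s}}
\newcommand{\p}{\partial}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{UNIVERSAL CLOSED FORMS FOR RATIONALLY WEIGHTED MAP ENUMERATION AND THE RANGE OF VALENCE INDEPENDENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ercolani and Waters showed that the generating function for maps of genus $g\ge1$ can be written in terms of two planar series and their derivatives, by a formula in which the valence weights do not appear. We extend this theorem to bicoloured maps, constellations and all double Hurwitz numbers with a rational weight $G$. The valences are arbitrary in one colour and bounded in the other. When the zeros and poles of $G$ are simple, one explicit formula covers all these families, and we bound its denominator. Simplicity is also necessary: if $G$ has a repeated zero or pole, no such formula exists in genus one, although finitely many antiderivatives restore valence independence in every genus. Finally, for ordinary maps on an arbitrary closed surface, we show that a formula in the two planar series and their derivatives exists exactly when the surface is orientable and of positive genus.
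\end{abstract}

{\bf keywords:} map enumeration, weighted Hurwitz numbers, two-matrix model, string equations, topological recursion, non-orientable surfaces

\tableofcontents

\section{Introduction}

The subject of this paper is valence independence, the fact that higher genus generating functions for maps can be computed from planar ones without knowing how the vertices are weighted. We prove it for a much larger class of enumeration problems and determine where it stops. Section \ref{motivation} recalls the result being extended, and Section \ref{key} describes the ideas behind the proofs. The theorems are stated in Section \ref{statement}.

\subsection{Motivation}\label{motivation}

A \emph{map} is a graph drawn on a closed connected surface so that every face is a disc. Let $E_g$ count maps on the oriented surface of genus $g$, with a weight $x$ for each face and a weight $t_j$ for each vertex of valence $j$. These series appear in the expansion of a Hermitian matrix integral. The recurrence operator of the associated orthogonal polynomials has principal symbol $\eta+h_0+f_0\eta^{-1}$, where $h_0$ and $f_0$ count planar maps with marks.

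The main theorem of Ercolani and Waters \cite[Theorem 2]{EW} gives
\begin{equation}\label{EW1}
E_1=\frac1{24}\log\frac{x^2(f_{0x}^2-f_0h_{0x}^2)}{f_0^2}.
\end{equation}
For $g>1$ it states that $E_g$ is rational in $h_0$, $f_0$ and their $x$-derivatives, with no explicit dependence on the $t_j$. The function $E_g$ is presented as the second antiderivative of a recursively defined fraction, whose denominator contains $(f_{0x}^2-f_0h_{0x}^2)^{8g-3}$. In genus zero the theorem gives $E_0=\p_x^{-2}\log(f_0/x)$.

The proof relies on the recurrence having three terms. For bicoloured maps, and so for the Ising model on maps, the recurrence is longer and there are two sets of valence weights. For monotone Hurwitz numbers the symbol is not a Laurent polynomial at all. One would like to know which of these problems have valence independent closed forms, and what the forms are.

\subsection{Key Ingredients}\label{key}

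\subsubsection{Unwinding at a Critical Point}
Topological recursion computes $E_g$ from a symbol $\cL$ and a conjugate function $\cM$, which contains the valence weights. It uses only the odd part of $\cM$ at each critical point of $\cL$. The string equation determines that odd part from $\cL$, with no constant of integration. This replaces the unwinding identity of \cite{EW}.

\subsubsection{One-Vertex Generating Functions}
The terms of a series that are linear in the $t_j$ can be assembled into one rational function of $\eta$. Comparing the poles of these functions shows that the derivatives of the symbol are independent variables. This excludes apparent poles of the closed forms, and it also detects the series that have no closed form.

\section{Statement of Results}\label{statement}

Fix an integer $d\ge1$, distinct numbers $a_1,\dots,a_m$ with $m\ge1$, and nonzero integers $\sigma_1,\dots,\sigma_m$. Put
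\[
G(z)=\prod_{\nu=1}^m(z+a_\nu)^{\sigma_\nu},\qquad \psi=\log G,\qquad \kappa=1-d\sum_\nu\sigma_\nu .
\]
We call $G$ \emph{simple} if every $\sigma_\nu$ is $\pm1$. The valence weights are the coefficients of
\[
V(\lambda)=\sum_{j\ge1}t_j\lambda^j,\qquad W(w)=\sum_{k=1}^ds_kw^k,\qquad s_d=1.
\]
Taking $G$ and $W$ monic amounts to rescaling the weights. Let $\chi_\lambda$ be the Schur function, written in terms of power sums. The generating functions $E_g$ are defined by
\begin{equation}\label{tau}
\exp\sum_{g\ge0}\epsilon^{2g-2}E_g=\sum_\lambda\chi_\lambda(\bt/\epsilon)\,\chi_\lambda(\bs/\epsilon)\prod_{(i,j)\in\lambda}G\bigl(x+\epsilon(j-i)\bigr).
\end{equation}
They are power series in $\bt$ whose coefficients are polynomials in $\bs$ and in $G(x),G'(x),\dots$. These coefficients are the weighted double Hurwitz numbers \cite{GH,BCCG}. The main cases are as follows.
\begin{itemize}
\item $G=z$ gives bicoloured maps, with weight $t_j$ per black vertex of valence $j$, $s_k$ per white vertex of valence $k$, and $x$ per face.
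\item $G=z$ and $W=w^2$ gives ordinary maps, the white vertices being midpoints of edges. Our $t_j$ is $-jt_j$ in the notation of \cite{EW}.
\item Polynomial $G$ gives constellations, and each pole of $G$ adds a monotone sequence of transpositions.
\end{itemize}

The \emph{symbol} $\cL$ is defined by the planar string equations (compare \cite[Section 2.1]{BCCG}):
\begin{equation}\label{string}
\begin{gathered}
\cM=x+V(\cL)_{\ge0}+W(\bar\cL)_{<0},\qquad \cM+a_\nu=\eta^{-d}A_\nu\bar A_\nu,\\
\cL=\eta^{\kappa}\prod_\nu A_\nu^{\sigma_\nu},\qquad \bar\cL=\eta^{-1}\prod_\nu\bar A_\nu^{\sigma_\nu}.
\end{gathered}
\end{equation}
Here $A_\nu$ is a monic polynomial in $\eta$ of degree $d$, while $\bar A_\nu$ contains only nonnegative powers of $\eta$ and equals $x+a_\nu$ at $\bt=0$. The subscripts select powers of $\eta$, with $\cL$ expanded at $\infty$ and $\bar\cL$ at $0$.

Multiply together the $A_\nu$ that have the same exponent, and let $u=(u_1,\dots,u_D)$, $D=md$, list the non-leading coefficients of these products. Derivatives of $u$ in $x$ are written $u',u'',\dots$. Set
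\[
\ell=\log\cL,\qquad \Pi=\prod_\nu A_\nu,\qquad N=\Pi\,\eta\ell_\eta,\qquad K=\Pi\,\ell_x .
\]
Then $N$ is a monic polynomial in $\eta$ of degree $D$, with roots $\eta_1,\dots,\eta_D$, and $K$ is a polynomial of smaller degree. For simple $G$ we write $\cL=\eta^\kappa A/B$, so that $u$ lists the coefficients of $A$ and $B$, and we put
\[
R=\prod_{A(\xi)=0}B(\xi),\qquad \Delta=R^{-1}\prod_{i=1}^DK(\eta_i).
\]
The resultant $R$ is irreducible or equal to $1$, and a common root of $A,B$ is a common root of $N,K$. Hence $\Delta$ is a polynomial in $u,u'$.

We now define the closed forms. Take any function $\cL=\eta^\kappa A/B$ whose coefficients depend generically on $x$. Let $r_i=\cL(\eta_i)$, and choose a coordinate $\zeta_i$ near $\eta_i$ with $\cL=r_i+\zeta_i^2/2$. With $(-1)!!=1$, put
\begin{align}
\beta^i_k&=(2k-1)!!\,[\zeta_i^{2k}]\,\frac{d\log\eta}{d\zeta_i},\qquad
U^i_0=0,\qquad U^i_{k+1}=\frac{\p_xU^i_k+\beta^i_k}{\p_xr_i},\label{Udef}\\
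e^{ij}_{kl}&=(2k-1)!!(2l-1)!!\,[\zeta_i^{2k}\tilde\zeta_j^{2l}]
\left(\frac{(d\eta/d\zeta_i)(d\tilde\eta/d\tilde\zeta_j)}{(\eta-\tilde\eta)^2}-\frac{\delta_{ij}}{(\zeta_i-\tilde\zeta_j)^2}\right),\nonumber\\
\mathcal V^i_h(k_1,\dots,k_n)&=\sum_{b\ge0}\frac{(-1)^b}{b!}\sum_{l_1,\dots,l_b\ge2}
\langle\tau_{k_1}\cdots\tau_{k_n}\tau_{l_1}\cdots\tau_{l_b}\rangle_h\,
\frac{U^i_{l_1}\cdots U^i_{l_b}}{(U^i_1)^{2h-2+n+b}}.\nonumber
\end{align}
The brackets are the Witten--Kontsevich intersection numbers. They vanish unless
\begin{equation}\label{dim}
\sum_a k_a+\sum_a(l_a-1)=3h-3+n,
\end{equation}
so the last sum is finite. For $g\ge2$ define
\begin{equation}\label{graphsum}
\cE_g=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{\rm labels}\ \prod_{\rm vertices}\mathcal V^i_h(k_1,\dots,k_n)\prod_{\rm edges}e^{ij}_{kl}.
\end{equation}
Here $\Gamma$ runs over the stable graphs of genus $g$. These are the connected graphs in which each vertex has a genus $h\ge0$ and a valence $n$ with $2h-2+n>0$, and
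\begin{equation}\label{euler}
\sum_{\rm vertices}(2h-2+n)=2g-2.
\end{equation}
Each vertex is labelled by some $i\in\{1,\dots,D\}$ and each half-edge by some $k\ge0$. The sum is symmetric in the $\eta_i$ and does not depend on the signs of the $\zeta_i$. It is therefore a rational function of $u,u',\dots$ over $\mathbb Q$, which depends only on $g$, $\deg A$ and $\deg B$. In genus one define
\begin{equation}\label{E1}
\cE_1=\frac1{24}\log\frac{\Delta}{R^3}+\frac{\kappa+\kappa^{-1}}{24}\log\frac{A(0)}{B(0)}.
\end{equation}

\begin{defn}
Power series in $\bt$, with coefficients depending on $x$, are {\rm independent} if their differentials in $(x,\bt)$ are linearly independent at some point $(x,0)$.
\end{defn}
By the Jacobian criterion, independent series satisfy no algebraic relation. Nor can one of them be the logarithm of an algebraic function of the others.

\begin{theorem}\label{main}
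Let $G$ be simple and $\kappa\ne0$. (The second condition always holds if $d\ge2$.)
\begin{enumerate}[label=\alph*)]
\item For every $g\ge1$, with $\cE_g$ evaluated on the solution of \eqref{string},
\begin{equation}\label{mainformula}
E_g=\cE_g+\frac{(2g-1)\mathsf B_{2g}}{(2g)!}\,\p_x^{2g-2}\log G(x)+C_g .
\end{equation}
Here $\mathsf B_{2g}$ is a Bernoulli number, and the constant $C_g$ does not depend on $x$, $\bt$ or $\bs$. If $G=z$ and $g\ge2$, then $C_g=0$.
\item For $g\ge2$ there is a polynomial $P_g$ with rational coefficients such that
\[
\cE_g=\frac{P_g(u,u',\dots,u^{(3g-2)})}{\bigl(A(0)B(0)\bigr)^{2g-2}\,R^{3g-3}\,\Delta^{4g-4}} .
\]
This function is unchanged by $\cL(\eta)\mapsto c^{-1}\cL(c\eta)$ for constant $c$. It is homogeneous of degree $2g-2$ when $u^{(k)}$ is given degree $k$.
\item For each $\bs$, the series $x$ and $u_n^{(k)}$, for $1\le n\le D$ and $k\ge0$, are independent, so the closed form is unique. For $g\ge2$ it depends on $u_n^{(3g-2)}$ for every $n$.
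\end{enumerate}
\end{theorem}

Part (a) is proved in Section \ref{closed}, and parts (b) and (c) in Section \ref{fine}. By (c), no fixed finite set of coefficients of the symbol serves for all $d$. This is why the valences of one colour are bounded.

For ordinary maps, $\cL=\eta+h_0+f_0\eta^{-1}$, $\kappa=-1$ and $\Delta=f_{0x}^2-f_0h_{0x}^2$. We recover \eqref{EW1}, and for $g\ge2$ we obtain
\begin{equation}\label{maps}
E_g=\frac{P_g}{f_0^{2g-2}(f_{0x}^2-f_0h_{0x}^2)^{4g-4}}-\frac{\mathsf B_{2g}}{2g(2g-2)}\,x^{2-2g}.
\end{equation}
In this case the $\beta^i_k$ are, up to scaling, the asymptotic coefficients of the Bessel function $K_0$. For bicoloured maps with white valences at most $3$, the symbol is $\eta+u_1+u_2\eta^{-1}+u_3\eta^{-2}$ and
\[
E_1=\frac1{24}\log\frac{x^2\Delta}{8u_3^{5/2}},\qquad
\Delta=\prod_{\eta^3=u_2\eta+2u_3}(u_1'\eta^2+u_2'\eta+u_3').
\]

\begin{rem}
At $\bt=0$ we have $f_0=x$, $h_0=0$ and $E_g=0$. So the power of $f_0$ in \eqref{maps} cannot be lowered, and by uniqueness the term in $x$ cannot be dropped. The expression for $\p_x^2E_g$ in \cite[Theorem 2(b)]{EW} therefore needs the corresponding term added, and $f_0^{2g}$ in place of $f_0^g$. We do not claim that the exponents in Theorem \ref{main}(b) are minimal in all cases.
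\end{rem}

Call $E_g$ \emph{locally universal} if it is a rational function of $x$, $u$ and finitely many derivatives of $u$, with coefficients that do not depend on $\bt$ or $\bs$. In this definition and in part (b) below, when $g=1$ we replace $E_1$ by $e^{nE_1}$ for some integer $n\ne0$.

\begin{theorem}\label{dichotomy}
Let $G$ and $d$ be arbitrary.
\begin{enumerate}[label=\alph*)]
\item All the $E_g$ with $g\ge1$ are locally universal if and only if $G$ is simple. If $G$ is not simple, then $E_1$ is not locally universal.
\item At each root $\xi$ of each $A_\nu$, define algebraic functions $b_{\xi,n}(u)$ by
\[
(\eta\ell_\eta)^{-1}=\sum_{n\ge1}b_{\xi,n}(u)\,\cL^{n/\sigma_\nu}.
\]
There are antiderivatives $\mu_{\xi,n}=\p_x^{-1}b_{\xi,n}(u)$ such that each $E_g$ with $g\ge1$ is a rational function of $x$, finitely many derivatives of $u$ and finitely many $\mu_{\xi,n}$. Its coefficients are algebraic functions of $u$ that do not depend on $\bt$ or $\bs$.
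\end{enumerate}
\end{theorem}

Our last result concerns ordinary maps on the remaining closed surfaces. Let $\widetilde E_h$ count maps on the sphere with $h\ge1$ cross-caps. Faces and vertices are weighted as before, and each map is divided by the order of its automorphism group.

\begin{theorem}\label{surfaces}
For each $h\ge1$, the series $x$, $f_0^{(k)}$, $h_0^{(k)}$ and $\p_x^k\widetilde E_h$, for $k\ge0$, are independent. So are $x$, $f_0^{(k)}$, $h_0^{(k)}$, $E_0$ and $\p_xE_0$. Consequently the generating function for maps on a closed surface is locally universal if and only if the surface is orientable and has positive genus.
\end{theorem}

Thus on a non-orientable surface there is not even a valence independent algebraic differential equation relating $\widetilde E_h$ to $f_0$ and $h_0$. On the sphere, both antiderivatives in $\p_x^{-2}\log(f_0/x)$ are needed.

\subsection{Other Approaches}

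For ordinary maps, formulas in the derivatives of $f_0$ and $h_0$ were computed by Waters \cite{W}. Their existence, with derivatives up to order $3g-2$, also follows from a theorem of Dubrovin \cite{Du,Y} based on the theory of Dubrovin and Zhang \cite{DZ}. That theory has been applied to dessins \cite{YZ} and to hypermaps with a single white valence \cite{CLPS,HY}. These are the cases $G=z(z+a)$, $d=1$ and $G=z$, $W=w^d$. Recent work on exact counts of maps includes \cite{GXYZ,BGH}, and the case $G=z^2$, $d=1$ is solved in valence dependent form in \cite{CF}.

The idea of writing higher genus potentials in terms of $3g-2$ derivatives of genus zero data comes from Gromov--Witten theory \cite{EX,Ge,DZ}. Graph sums of the shape \eqref{graphsum} are due to Givental \cite{Gi} and Eynard \cite{Ey}; see also \cite{DOSS}. The genus one free energy of the two-matrix model was expressed through its spectral curve in \cite{EKK}. Free energies of some of our curves at $\bt=0$ are computed in \cite{H}.

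Topological recursion for \eqref{tau} was proved at $\bt=0$ in \cite{ACEH,BDKS}, and for all $\bt$ in \cite{BCCG}. Proposition \ref{tdep} follows the deformation argument of \cite{EO,BCCG}. The formulas that result depend on the valence weights. Our contribution is to eliminate both sets of weights for every rational $G$, to bound the denominator, and to prove the converse statements in Theorems \ref{dichotomy} and \ref{surfaces}.

\subsection{Outline}

Section \ref{background} states what we use from topological recursion. Section \ref{fund} studies the string equations and proves the unwinding identity. Section \ref{closed} derives the closed form, and Section \ref{fine} proves independence and locates the poles. Section \ref{limits} proves Theorems \ref{dichotomy} and \ref{surfaces}. We assume $\kappa\ne0$ until Section \ref{kappazero}.

\section{Background}\label{background}

Let $X$ be a function with simple critical points $\eta_i$ on the $\eta$-sphere. Write $X=r_i+\zeta_i^2/2$ near $\eta_i$, and let $\iota$ be the involution $\zeta_i\mapsto-\zeta_i$. Let $\omega_{0,1}$ be a one-form whose odd part under $\iota$ is
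\begin{equation}\label{odd}
-\sum_{k\ge1}U^i_k\,\frac{\zeta_i^{2k}\,d\zeta_i}{(2k-1)!!},\qquad U^i_1\ne0.
\end{equation}
In this section the $U^i_k$ are arbitrary numbers. Put $\omega_{0,2}=d\eta\,d\tilde\eta/(\eta-\tilde\eta)^2$.

The topological recursion \cite{EO} produces symmetric rational forms $\omega_{g,n}$ for $2g-2+n>0$. They have poles only at the $\eta_i$ and have no residues. We fix signs by using the kernel
\[
\frac{\frac12\int_{\iota\tilde\eta}^{\tilde\eta}\omega_{0,2}(\eta,\cdot)}{\omega_{0,1}(\tilde\eta)-\omega_{0,1}(\iota\tilde\eta)} .
\]
For $g\ge2$ set $\omega_{g,0}=(2-2g)^{-1}\sum_i\Res_{\eta_i}(\int\omega_{0,1})\,\omega_{g,1}$. By construction, all these objects depend only on the involutions and on finitely many terms of \eqref{odd}. We use three published results.

\medskip\noindent{\bf Graph expansion} \cite{Ey}, \cite[Section 3]{DOSS}. The form $\omega_{g,n}$ is the sum \eqref{graphsum} taken over stable graphs with $n$ legs. A leg labelled $k$ at a vertex labelled $i$ contributes
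\[
\theta^i_k=(2k-1)!!\,[\tilde\zeta_i^{2k}]\,\omega_{0,2}(\eta,\tilde\eta)/d\tilde\zeta_i .
\]
Only the germs of $X$ and $\omega_{0,1}$ at the $\eta_i$ are needed here. The case $n=0$ follows from the case $n=1$. Indeed $\Res(\int\omega_{0,1})\theta^i_k=-U^i_k$, so by the dilaton equation the leg acts on the sum without legs as the operator $\sum U^i_k\,\p/\p U^i_k$. By \eqref{euler} this operator multiplies that sum by $2-2g$.

\medskip\noindent{\bf Variational formula} \cite[Theorem 5.1]{EO}. Suppose $X$ and $\omega_{0,1}$ are rational and depend on a parameter, and that the $\eta_i$ are all the zeros of $dX$. Let $\delta$ be the derivative in the parameter at fixed $X$. If $\delta\omega_{0,1}=d\Omega$ is holomorphic at the $\eta_i$, then
\begin{equation}\label{var}
\delta\omega_{g,n}=\sum_i\Res_{\eta_i}\Omega\,\omega_{g,n+1}\qquad(2g-2+n>0,\ n\ge0).
\end{equation}

\noindent{\bf Enumeration at $\bt=0$} \cite[Family I]{BDKS}. Let $G$ be simple, and let
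\begin{equation}\label{tzero}
w=G(x)/\eta,\qquad \cM=x+W(w),\qquad \cL=G(\cM)/w .
\end{equation}
Suppose the zeros, poles and critical points of $\cL$ in $\mathbb C^*$ are simple. Apply the recursion at these critical points with $\omega_{0,1}=\cM\,d\ell$. Then for $n\ge1$ and $2g-2+n>0$, the expansion at $\eta=\infty$ is
\begin{equation}\label{enum}
\omega_{g,n}=\sum_{j_1,\dots,j_n}\frac{\p^nE_g}{\p t_{j_1}\cdots\p t_{j_n}}\Big|_{\bt=0}\ \prod_{a=1}^n\frac{j_a\,d\lambda_a}{\lambda_a^{j_a+1}},
\end{equation}
where $\lambda_a$ is the value of $\cL$ at the $a$-th argument. The variables $z$ and $X$ of \cite{BDKS} are our $1/\eta$ and $1/\cL$, and their $\omega_{0,1}$ has the opposite odd part. Their statement is for data in general position, and it extends by continuity to the data above.

\section{Fundamental Equations}\label{fund}

To prove an identity between power series in $\bt$, we may set $t_j=0$ for $j>J$, where $J$ is arbitrary. We do so from now on.

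\subsection{String Equations}

In the next two lemmas the $a_\nu$ need not be distinct.

\begin{lem}\label{exist}
Suppose every $x+a_\nu$ is nonzero. For small $\bt$, the system \eqref{string} has a unique solution near \eqref{tzero}. It is analytic in $x$, $\bs$, $\bt$ and the $a_\nu$.
\end{lem}
\begin{proof}
At $\bt=0$, \eqref{tzero} is a solution with $\bar\cL=w$. Fix a circle $|\eta|=\varrho$ enclosing the roots of all the $\cM+a_\nu$. Now let $\cM$ be any nearby Laurent polynomial with exponents in $[-d,J]$. Let $A_\nu$ collect the $d$ roots of $\eta^d(\cM+a_\nu)$ inside the circle. The first equation of \eqref{string} becomes a fixed point equation $\cM=\Phi(\cM)$ with $\Phi$ analytic.

At $\bt=0$, the image of the differential of $\Phi$ contains only negative powers of $\eta$. This differential also kills negative powers, because changing them leaves $\bar A_\nu=x+a_\nu$. It is therefore nilpotent, and the implicit function theorem applies.
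\end{proof}

For a derivative $\delta$ in a parameter, taken at fixed $\eta$, put $\varpi=\delta\cM\,d\ell-\delta\ell\,d\cM$. This is the derivative of $\cM\,d\ell$ at fixed $\cL$.

\begin{lem}\label{deform}
We have $\varpi=d\Omega$, where for $\delta=\p_x,\ \p_{t_j},\ \p_{s_k},\ \p_{a_\nu}$ respectively
\[
\Omega=\log\eta,\qquad \tfrac1j(\cL^j)_{>0},\qquad -\tfrac1k(\bar\cL^k)_{<0},\qquad -\sigma_\nu\log(\eta^{-d}A_\nu).
\]
\end{lem}
\begin{proof}
Define $\bar\varpi$ in the same way from $\bar\ell=\log\bar\cL$. The form $\varpi$ is holomorphic for $\varrho\le|\eta|<\infty$, and $\bar\varpi$ is holomorphic for $0<|\eta|\le\varrho$. We have $\cM=x+V(\cL)+O(\cL^{-1})$ at $\infty$ and $\cM=W(\bar\cL)+O(1)$ at $0$. Hence
\[
\varpi=\bigl(\delta x+(\delta V)(\cL)+O(\eta^{-1})\bigr)d\ell\ \text{ at }\infty,\qquad
\bar\varpi=\bigl((\delta W)(\bar\cL)+O(1)\bigr)d\bar\ell\ \text{ at }0 .
\]
Since $\ell+\bar\ell=\psi(\cM)$, the sum $\varpi+\bar\varpi$ vanishes in the first three cases. In the fourth it equals $d\Omega-\sigma_\nu\,d\log\bar A_\nu$. In each case $\varpi-d\Omega$ is holomorphic on the sphere, apart from at most a simple pole at $0$. So it is zero.
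\end{proof}

For $\delta=\p_x$ the lemma reads
\begin{equation}\label{bezout}
N\cM_x-K\,\eta\cM_\eta=\Pi .
\end{equation}
Call $(x,\bs)$ \emph{regular} if every $x+a_\nu$ is nonzero and $\Pi$ has simple roots at $\bt=0$. Then $N(0)=\kappa\Pi(0)\ne0$, and $N$ is prime to $\Pi$. By \eqref{bezout}, $K$ and $\cM_\eta$ do not vanish at the roots of $N$. Call a regular point \emph{generic} if $N$ also has simple roots.

For each $\bs$, all but finitely many $x$ are generic. The condition on $\Pi$ says that no $-x-a_\nu$ is a critical value of $W$. For the condition on $N$, note that at $\bt=0$
\[
\eta\ell_\eta=Q(x,w):=1-wW'(w)\,\psi'(x+W(w)).
\]
If it failed for infinitely many $x$, then $Q=Q_w=0$ on a curve along which $x$ varies. On that curve $Q_x=0$ too, so $\psi''(\cM)=0$. Then $\cM$ is constant on the curve, hence so are $wW'(w)$, $w$ and $x$. This is a contradiction.

\subsection{Unwinding Identity}

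Let $G$ be simple, let $(x,\bs)$ be generic and let $\bt$ be small. Apply the recursion with $\omega_{0,1}=\cM\,d\ell$. For \eqref{var} we take $X=\cL$ if $\kappa<0$ and $X=1/\cL$ if $\kappa>0$, so that the zeros of $dX$ are exactly the roots of $N$.

\begin{prop}\label{unwind}
Define $U^i_k$ by \eqref{odd}. For $\delta$ and $\Omega$ as in Lemma \ref{deform},
\begin{equation}\label{unw}
U^i_{k+1}\,\delta r_i-\delta U^i_k=(2k-1)!!\,[\zeta_i^{2k}]\frac{d\Omega}{d\zeta_i}=\Res_{\eta_i}\Omega\,\theta^i_k,\qquad U^i_0=0.
\end{equation}
In particular the $U^i_k$ are given by \eqref{Udef}, and $\omega_{g,0}=\cE_g$ for $g\ge2$.
\end{prop}
\begin{proof}
There is no term $k=0$ in \eqref{odd} because $d\ell$ vanishes at $\eta_i$. At fixed $\cL$ we have $\delta\zeta_i=-\delta r_i/\zeta_i$, and so
\[
\delta(\zeta_i^{2k}d\zeta_i)=-(2k-1)\,\delta r_i\,\zeta_i^{2k-2}d\zeta_i .
\]
Comparing odd parts in Lemma \ref{deform} gives \eqref{unw}. The case $\delta=\p_x$ is \eqref{Udef}, and the graph expansion gives the last claim.
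\end{proof}

\begin{lem}\label{invariance}
For any symbol, the sum \eqref{graphsum} is unchanged if $r_i$ and $\zeta_i$ are defined from $\phi_i(\cL)$ in place of $\cL$. Here each $\phi_i$ is locally biholomorphic and does not depend on $x$.
\end{lem}
\begin{proof}
By the computation above, \eqref{Udef} describes the unique odd formal one-form that vanishes at $\eta_i$ and whose $x$-derivative at fixed $\cL$ is the odd part of $d\eta/\eta$. Neither this description nor $\iota$ is affected by $\phi_i$. So $\omega_{g,0}$ is unchanged.
\end{proof}

Proposition \ref{unwind} holds for any such choice of $r_i$ and $\zeta_i$, with the same proof.

\section{Form of the Generating Functions}\label{closed}

\subsection{Derivation of $\cE_1$}

\begin{lem}\label{genusone}
For $\delta$ and $\Omega$ as in Lemma \ref{deform}, $\ \delta\cE_1=\sum_i\Res_{\eta_i}\Omega\,\omega_{1,1}$.
\end{lem}
\begin{proof}
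Define $r_i$ and $\zeta_i$ from $\ell$. Write $v=\delta\ell$, and let $\ell_k$ and $v_k$ denote $k$-th derivatives in $\eta$. Omitting the index $i$, the graph expansion gives
\[
\omega_{1,1}=\sum_i\Bigl(\frac{\theta_1}{24U_1}-\frac{U_2\theta_0}{24U_1^2}+\frac{e_{00}\theta_0}{2U_1}\Bigr).
\]
By \eqref{unw}, the residue of $\Omega\,\omega_{1,1}$ at $\eta_i$ is $-\frac1{24}\delta\log U_1+\frac12e_{00}\,\delta r$.

The coefficient $e_{00}$ is one sixth of the Schwarzian derivative of $\eta$ with respect to $\zeta$. Thus at $\eta_i$
\[
U_1^{-1}=\eta_i\,\ell_2^{1/2}\,\p_xr_i,\qquad 24e_{00}=\frac{\ell_3^2}{\ell_2^3}-\frac{\ell_4}{\ell_2^2},\qquad \delta r=v,\qquad \delta\eta_i=-\frac{v_1}{\ell_2}.
\]
It follows that
\[
\Res_{\eta_i}\Omega\,\omega_{1,1}=\frac1{24}\delta\log(\eta_i\,\p_xr_i)+\frac1{48}\Res_{\eta_i}\alpha,\qquad
\alpha=\Bigl(\frac{v_2}{\ell_1}-\frac{v\ell_3}{\ell_1^2}\Bigr)d\eta .
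\]
The rational form $\alpha$ is regular at $\infty$, and its residue at $0$ is $-2\kappa^{-1}\delta\log(A(0)/B(0))$. At a root $\xi$ of $AB$, write $\ell=\sigma_\xi\log(\eta-\xi)+\tilde\ell_\xi$. Expanding shows that the residue there is $-2\sigma_\xi\,\delta[\tilde\ell_\xi(\xi)]$. By the residue theorem, $24\sum_i\Res_{\eta_i}\Omega\,\omega_{1,1}$ is the derivative of
\begin{equation}\label{E1raw}
\log\prod_i\eta_i\,\p_xr_i+\sum_{\xi\ne\xi'}\sigma_\xi\sigma_{\xi'}\log(\xi-\xi')+(\kappa+\kappa^{-1})\log\frac{A(0)}{B(0)},
\end{equation}
where the sum is over ordered pairs.

Now $\p_xr_i=K(\eta_i)/\Pi(\eta_i)$, $\ N(\xi)=\sigma_\xi\,\xi\,\Pi_\eta(\xi)$ and $\prod_i\eta_i=\kappa\prod\xi$. Hence
\[
\prod_i\eta_i\,\p_xr_i=\pm\kappa R\Delta\prod_{\xi\ne\xi'}(\xi-\xi')^{-1}.
\]
So the first two terms of \eqref{E1raw} add up to $\log(\Delta/R^3)$ plus a constant.
\end{proof}

\subsection{Dependence on the Black Valences}

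\begin{prop}\label{tdep}
For $g\ge1$, $\ E_g=\cE_g-\cE_g|_{\bt=0}$.
\end{prop}
\begin{proof}
By Proposition \ref{unwind} and Lemma \ref{genusone}, formula \eqref{var} holds for all $g\ge1$ and $n\ge0$, with $\cE_g$ in the role of $\omega_{g,0}$. Take $\delta=\p_{t_j}$ and move the contour to infinity, where $\omega_{g,n+1}$ is holomorphic. This gives
\[
\p_{t_j}\omega_{g,n}=-\Res_{\lambda=\infty}\frac{\lambda^j}{j}\,\omega_{g,n+1},\qquad \lambda=\cL .
\]
Iterate this formula and compare with \eqref{enum}. All the $\bt$-derivatives of $\cE_g$ and $E_g$ of positive order agree at $\bt=0$, and $E_g$ vanishes there.
\end{proof}

\subsection{One-Vertex Generating Functions}

In this subsection $G$ need not be simple. For a series $F(x,\bt)$ put
\[
\widehat F=\sum_{j\ge1}\p_{t_j}F\big|_{\bt=0}\ \cL^{-j},
\]
with $\cL$ as in \eqref{tzero}. The next lemma is a version of the one-point formula in \cite{BDKS}, and we include its short proof. Let $\varsigma(z)=\sinh(z/2)/(z/2)$ and $\p=\p_y$. Define
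\begin{gather*}
\phi_j(y)=\exp\Bigl(j\frac{\varsigma(j\epsilon\p)}{\varsigma(\epsilon\p)}\psi(y)\Bigr),\qquad
\mathcal T=\frac1{\varsigma(\epsilon\p)}\exp\Bigl(\sum_ks_kw^k\bigl(\varsigma(k\epsilon\p)-1\bigr)\p\Bigr),\\
p_g(j,w)=[\epsilon^{2g}]\;G(y)^{-j}\sum_kks_kw^k\,\varsigma(k\epsilon\p)\,\mathcal T\phi_j(y)\Big|_{y=\cM}.
\end{gather*}
For $g\ge1$ this is a polynomial $\sum_{r\ge1}p_{g,r}(w)j^r$ without constant term. Its coefficients are rational in $w$ and vanish at $w=0$.

\begin{lem}\label{onepoint}
For $g\ge1$,
\[
d\widehat E_g=p_{g,1}\frac{dw}w+d\sum_{r\ge2}\Bigl(\frac wQ\,\p_w\Bigr)^{r-2}\frac{p_{g,r}}Q .
\]
\end{lem}
\begin{proof}
Only the hooks $(a|b)$ with $a+b=j-1$ contribute to the coefficient of $t_j$ in \eqref{tau}. Each comes with the factor $(-1)^b/(j\epsilon)$, and its content product is $\phi_j(x+\epsilon(a-b)/2)$. The hook Schur functions satisfy \cite[I.3]{M}
\[
\sum_{a,b\ge0}(-1)^b\chi_{(a|b)}(\bs/\epsilon)\,z_1^az_2^b=\frac{\exp\bigl(\sum_ks_k(z_1^k-z_2^k)/(k\epsilon)\bigr)-1}{z_1-z_2}.
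\]
Substituting $z_1=we^{\epsilon\p/2}$ and $z_2=we^{-\epsilon\p/2}$ gives
\[
\sum_g\epsilon^{2g}j\,\p_{t_j}E_g\big|_{\bt=0}=[w^j]\,\frac{\exp\bigl(\sum_ks_kw^k\varsigma(k\epsilon\p)\p\bigr)-1}{\p\,\varsigma(\epsilon\p)}\,\phi_j(y)\Big|_{y=x}.
\]
Multiplying by $j$ amounts to applying $w\p_w$, and $e^{W(w)\p}$ moves $y$ from $x$ to $\cM$. Hence
\[
j^2\p_{t_j}E_g\big|_{\bt=0}=[w^j]\,G(\cM)^jp_g(j,w).
\]
For any power series $f(w)$, Lagrange inversion gives $\sum_{j\ge0}\cL^{-j}[w^j]\,G(\cM)^jf=f/Q$. The operator $Q^{-1}w\p_w$ multiplies $\cL^{-j}$ by $j$. Therefore
\[
Q^{-1}w\p_w\widehat E_g=\sum_{r\ge1}(Q^{-1}w\p_w)^{r-1}(p_{g,r}/Q),
\]
which is the claim.
\end{proof}

\subsection{Dependence on the White Valences}

We now prove Theorem \ref{main}(a). The coefficient of $j$ in $\phi_j$ is $\varsigma(\epsilon\p)^{-1}\psi$. So $p_{g,1}\,dw/w=d\Psi_g$ for the rational function
\[
\Psi_g(w)=[\epsilon^{2g}]\,\p^{-1}\varsigma(\epsilon\p)^{-1}\mathcal T\psi(y)\big|_{y=\cM}.
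\]
The expansion of $\varsigma^{-2}$ gives
\[
\Psi_g(0)=-\frac{(2g-1)\mathsf B_{2g}}{(2g)!}\psi^{(2g-1)}(x).
\]

Let $w\to\infty$, so that $y=\cM\sim w^d$. Each $\p$ lowers the order of growth by one power of $y$. Each $\epsilon$ comes with one $\p$, and each factor $s_kw^k=O(y)$ in $\mathcal T$ comes with a further $\p$. Thus $\Psi_g$ and all the $p_{g,r}$ are $O(y^{1-2g})$. Since $Q\to\kappa\ne0$, integrating Lemma \ref{onepoint} from $w=0$ gives
\begin{equation}\label{decay}
\widehat E_g=-\Psi_g(0)+O(\eta^d)\qquad(\eta\to0).
\end{equation}

At $\bt=0$ we have $\omega_{g,1}=-d\widehat E_g$ by \eqref{enum}, and $\widehat E_g$ vanishes at $\eta=\infty$. For $\delta=\p_x$ or $\p_{s_k}$, formula \eqref{var} therefore becomes
\[
\delta\cE_g\big|_{\bt=0}=\sum_i\Res_{\eta_i}\widehat E_g\,d\Omega=-\Res_{\eta=0}\widehat E_g\,d\Omega .
\]
For $\delta=\p_x$ this equals $\Psi_g(0)$. For $\delta=\p_{s_k}$ with $k<d$, the form $d\Omega$ has no residue and has a pole of order at most $d$, so the result is zero by \eqref{decay}. The generic points form a connected set. Together with Proposition \ref{tdep}, this proves \eqref{mainformula}.

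The scaling invariance in Theorem \ref{main}(b) follows from Lemma \ref{invariance}. The homogeneity follows from \eqref{euler}, since every $U^i_k$ has degree $-1$. If $G=z$, take $W=w^d$ and $\bt=0$, so that $\cL=\eta+(x/\eta)^{d-1}$. These two properties make $\cE_g$ a multiple of $x^{2-2g}$ for $g\ge2$. Hence $C_g=0$.

\section{Fine Structure of the Generating Functions}\label{fine}

\subsection{Independence of the Derivatives}

\begin{prop}\label{indep}
Let $G$ be arbitrary and let $(x_0,\bs)$ be regular. At $x=x_0$ the functions $\widehat{u_n^{(k)}}$ are rational in $\eta$, have poles only at roots of $N$, and are linearly independent.
\end{prop}
\begin{proof}
Let $\Omega_j=\frac1j(\cL^j)_{>0}$. Lemma \ref{deform} and \eqref{bezout} give $\Pi\,\p_{t_j}\ell\equiv K\eta\,\p_\eta\Omega_j \pmod N$. Taking the positive powers of $z$ in $-\log(1-\cL(z)/\cL(\eta))$ gives $\sum_j\Omega_j(z)\cL(\eta)^{-j}=-\log(1-z/\eta)$. Hence
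\[
\sum_n\widehat u_n(\eta)\,(\Pi\,\p_{u_n}\ell)(z)\equiv\frac{zK(z)}{\eta-z}\equiv\frac{zK(z)}{N(\eta)}\cdot\frac{N(\eta)-N(z)}{\eta-z}\pmod{N(z)} .
\]
By partial fractions, the $\Pi\,\p_{u_n}\ell$ form a basis of the polynomials of degree less than $D$. The factor $zK(z)$ is invertible modulo $N$. The coefficient matrix of $(N(\eta)-N(z))/(\eta-z)$ is invertible, being triangular about its antidiagonal. So the $\widehat u_n$ form a basis of $\{P/N:\deg P<D\}$.

Next, $\widehat{F_x}=\nabla\widehat F$, where $\nabla=\p_x-(\eta K/N)\p_\eta$. This proves the statement about poles.

Let $\eta_0$ be a root of $N$ of multiplicity $\mu$ at $x=x_0$. Give $\eta-\eta_0$ weight $1$ and $x-x_0$ weight $\mu+1$. Suppose $f=P/N$ has, at $x=x_0$, a pole of order $r\in\{1,\dots,\mu\}$ at $\eta_0$. Its term of lowest weight is then a multiple of $(\eta-\eta_0)^{-r}$. The part of $\nabla$ of lowest weight is $\p_x-c(\eta-\eta_0)^{-\mu}\p_\eta$ with $c\ne0$. So at $x=x_0$ the function $\nabla^kf$ has a pole of order exactly $r+k(\mu+1)$. For any $f$ of the form $P/N$, the order is at most $\mu+k(\mu+1)$.

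Now consider $\sum_{k\le k_0}\nabla^kf_k$, where the $f_k$ are constant combinations of the $\widehat u_n$ and $f_{k_0}\ne0$. At a pole of $f_{k_0}$, the last term has higher order than all the others. So the sum is not zero.
\end{proof}

This proves the first statement of Theorem \ref{main}(c). For the second, note that $U^i_k$ involves derivatives of order at most $k$. By \eqref{dim}, the largest index that occurs is $3g-2$, and it occurs only in the terms $-\langle\tau_{3g-2}\rangle_gU^i_{3g-2}/(U^i_1)^{2g-1}$. Then \eqref{Udef} gives
\[
\frac{\p\cE_g}{\p u_n^{(3g-2)}}=\langle\tau_{3g-2}\rangle_g\sum_i\frac{\p r_i/\p u_n}{(\beta^i_0)^{2g-2}\,(\p_xr_i)^g},\qquad \langle\tau_{3g-2}\rangle_g=\frac1{24^gg!}.
\]
The numerators are nonzero, and the $\p_xr_i$ are linearly independent linear forms in $u'$. So the sum is not identically zero.

\subsection{The Denominator}

We regard $\cE_g$, for $g\ge2$, as a rational function of free variables $u,u',\dots,u^{(3g-2)}$. To prove Theorem \ref{main}(b), it is enough to bound its pole order along each irreducible hypersurface. We use the following consequence of Sard's theorem: for fixed integers $c$ and $c_\xi\ne0$, and points $\xi$ in general position, the function $c\log\eta+\sum c_\xi\log(\eta-\xi)$ has only simple critical points.

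\subsubsection{The locus $\Delta=0$}
Suppose $A(0)B(0)R\ne0$ and $N$ has simple roots. These roots are the critical points in $\mathbb C^*$ of the map $\cL$. If one of them is a double pole of $\cL$, use $1/\cL$ there, as Lemma \ref{invariance} allows. Then all the $\beta^i_k$ and $e^{ij}_{kl}$ are holomorphic in $u$, and $\beta^i_0\ne0$. Moreover $\Delta$ is a unit times $\prod_i\p_xr_i$.

By \eqref{Udef}, $U^i_l/U^i_1$ has a pole of order at most $2l-2$ along $\p_xr_i=0$, and $1/U^i_1$ has a simple zero there. By \eqref{dim}, a vertex labelled $i$ has a pole of order at most
\[
2(3h-3+n)-(2h-2+n)\le2(2h-2+n).
\]
By \eqref{euler}, $\Delta^{4g-4}\cE_g$ is holomorphic on this open set.

\subsubsection{Collisions of critical points}
Let $Z$ be a component of the discriminant locus of $N$ that is not contained in $\{A(0)B(0)R=0\}$. Single graphs in \eqref{graphsum} can have poles along $Z$. We show that their sum does not.

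For a general symbol with one double zero or one double pole, $N$ has simple roots. So $Z$ is not the discriminant locus of $A$ or of $B$, and it contains a point $u^*$ where $AB$ has distinct nonzero roots $\xi_\nu$. Let $\sigma_\nu=\pm1$ be their exponents in $\cL$. Choose $c$ with $c^\kappa=\prod_\nu(-\xi_\nu)^{-\sigma_\nu}$, and consider the enumeration problem with $d=1$ and $a_\nu=-c/\xi_\nu$. It has the same $\deg A$ and $\deg B$, hence the same $\cE_g$. Since $G(0)=c$, its symbol at $x=0$, $\bt=0$ is given by $u^*$. The point $x=0$ is regular.

By Proposition \ref{indep}, the map $\mathcal J:(x,\bt)\mapsto(u,\dots,u^{(3g-2)})$ is a submersion at the origin when $J$ is large. On a small circle around $x=0$ all points are generic. So $\cE_g\circ\mathcal J$ is holomorphic near this circle for small $\bt$. By \eqref{mainformula}, its Taylor coefficients in $\bt$ are holomorphic inside the circle. Cauchy's estimates and the maximum principle show that its Taylor series converges near the origin. Thus $\cE_g\circ\mathcal J$ is holomorphic at the origin, and so $\cE_g$ is holomorphic at $\mathcal J(0,0)$. This point lies over $Z$, so $\cE_g$ has no pole along $Z$.

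\subsubsection{Degenerate symbols}
Take a general point of $\{A(0)=0\}$ or of $\{R=0\}$. The case $B(0)=0$ is handled like the first, with $1/\cL$ in place of $\cL$. Choose an analytic arc $u(x)$ whose derivatives at $x=0$ are given by this point. It crosses the hypersurface transversally, so it suffices to estimate $\cE_g$ at $x=\varepsilon$ as $\varepsilon\to0$.

Put $x=\varepsilon\hat x$, with $\hat x$ near $1$. There are three cases. In each, the $c_i$ are nonzero constants and the limit is locally uniform in $\hat x$ and $\hat\eta\ne0$.
\begin{enumerate}[label=(\roman*)]
\item A root of $A$ tends to $0$, and $\kappa\ne-1$. One root of $N$ tends to $0$. With $\eta=\varepsilon\hat\eta$,
\[
\varepsilon^{-\kappa-1}\cL\to c_1\hat\eta^\kappa(\hat\eta-c_2\hat x).
\]
\item A root of $A$ tends to $0$, and $\kappa=-1$. Two roots of $N$ tend to $0$. With $\eta=\varepsilon^{1/2}\hat\eta$,
\[
\varepsilon^{-1/2}(\cL-c_0)\to c_1\hat\eta+c_2\hat x/\hat\eta .
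\]
\item A root of $A$ and a root of $B$ tend to $\xi\ne0$. Two roots of $N$ tend to $\xi$. With $\eta=\xi+\varepsilon^{1/2}\hat\eta$, the limit has the same form as in (ii).
\end{enumerate}
The other roots of $N$ tend to distinct simple critical points with $\p_xr_i\ne0$. Their vertex weights stay bounded.

At the one or two exceptional roots, use the rescaled function to define $r_i$ and $\zeta_i$. Its limit has simple critical points, whose critical values have nonzero derivative in $\hat x$. All edge weights stay bounded, because $\omega_{0,2}$ is invariant under affine changes of $\eta$.

In cases (i) and (ii) we have $d\eta/\eta=d\hat\eta/\hat\eta$, while in case (iii) we have $d\eta/\eta\sim\varepsilon^{1/2}d\hat\eta/\xi$. Put $\gamma=1$ in the first two cases and $\gamma=3/2$ in the third. Since $\p_x=\varepsilon^{-1}\p_{\hat x}$, the recursion \eqref{Udef} shows that each $\varepsilon^{-\gamma}U^i_k$ converges, with a nonzero limit for $k=1$. An exceptional vertex is therefore $O(\varepsilon^{-\gamma(2h-2+n)})$. By \eqref{euler}, $\cE_g=O(\varepsilon^{-\gamma(2g-2)})$. This gives the exponents $2g-2$ and $3g-3$, and completes the proof of Theorem \ref{main}.

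\section{The Range of Valence Independence}\label{limits}

\subsection{Repeated Zeros and Poles}

One direction of Theorem \ref{dichotomy}(a) follows from Theorem \ref{main}. For the other, suppose $|\sigma_\nu|\ge2$. Take a generic $(x,\bs)$ and a root $\xi$ of $A_\nu$ at $\bt=0$. Put $j=1/\sigma_\nu$, so that $\cL^j$ is holomorphic near $\xi$ with a simple zero there. Since $d\ell=-Q\,dw/w$, integration by parts in Lemma \ref{onepoint} gives
\[
\Res_\xi\cL^j\,d\widehat E_1=\frac1j\Res_\xi\cL^j\,p_1(j,w)\frac{dw}w .
\]
We have $\phi_j=G^j\bigl(1+\frac{\epsilon^2}{24}(j^3-j)\psi''+\cdots\bigr)$, and all derivatives of $G(y)^j$ are holomorphic at $y=-a_\nu$. Only the displayed term in $\psi''$ contributes, so
\[
\Res_\xi\cL^j\,d\widehat E_1=\frac{j^2-1}{24}\Res_\xi\cL^j\,\psi''(\cM)\,d\cM\ne0 .
\]
The last residue is nonzero because its form has a pole of order exactly one. Thus $\widehat E_1$ has a pole at $\xi$, which is not a root of $N$. By Proposition \ref{indep}, the series $E_1$, $x$ and $u_n^{(k)}$ are independent. Hence $E_1$ is not locally universal.

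\subsection{Closed Forms with Antiderivatives}

We prove Theorem \ref{dichotomy}(b). At a root $\xi$ of $A_\nu$, write
\[
\cM=-a_\nu+\sum_{n\ge1}\mu_{\xi,n}\,\cL^{n/\sigma_\nu}.
\]
By Lemma \ref{deform}, the $x$-derivative of $\cM$ at fixed $\cL$ is $(\eta\ell_\eta)^{-1}$. So $\p_x\mu_{\xi,n}=b_{\xi,n}(u)$.

Work in the fraction field of the ring of power series in all the $t_j$, with coefficients holomorphic near a generic $(x,\bs)$. Let $\mathbb K$ be the subfield generated over $\mathbb C$ by $x$, the roots $\xi$, the Taylor coefficients of the functions $\cL^{1/\sigma_\nu}$ at these roots, the $\mu_{\xi,n}$, and all their $x$-derivatives. Every element of $\mathbb K$ has the form stated in the theorem. The Taylor coefficients of $\cM$ at each $\xi$ lie in $\mathbb K$. We show that $E_g\in\mathbb K$.

Replace each factor $(z+a_\nu)^{\sigma_\nu}$ by $\prod_{n=1}^{|\sigma_\nu|}(z+a_\nu+n\varepsilon)^{\pm1}$, with the sign of $\sigma_\nu$. The new weight $G_\varepsilon$ is simple for small $\varepsilon\ne0$. By Lemma \ref{exist}, the solution of \eqref{string} is analytic at $\varepsilon=0$. Let $\delta=\p_\varepsilon$. By Lemma \ref{deform}, the corresponding $\Omega$ is an integer combination of the functions $\log(1-\xi_\varepsilon/\eta)$, where $\xi_\varepsilon$ runs over the deformed roots.

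Near $\infty$, use $\ell$ as coordinate and put $\vartheta=\log\eta$. At fixed $\ell$, Lemma \ref{deform} says that $\delta\cM=\p_\ell\Omega$ and $\p_x\cM=\p_\ell\vartheta$. So $\delta\vartheta-\p_x\Omega$ does not depend on $\ell$. It vanishes at $\infty$, so it is zero. Returning to derivatives at fixed $\eta$ and using \eqref{bezout}, we get
\begin{equation}\label{aflow}
\p_\varepsilon\cM=\eta\,(\Omega_\eta\cM_x-\Omega_x\cM_\eta).
\end{equation}

Suppose that, modulo $\varepsilon^{k+1}$, the Taylor coefficients of $\cM$ at every undeformed root $\xi$ lie in $\mathbb K[[\varepsilon]]$. Each $\xi_\varepsilon$ is a simple root of some $\cM+a_\nu+n\varepsilon$, so it too lies in $\mathbb K[[\varepsilon]]$ to this order. The right side of \eqref{aflow} then lies in $\mathbb K((\eta-\xi))[[\varepsilon]]$ to this order. Integrating in $\varepsilon$ gives the hypothesis modulo $\varepsilon^{k+2}$. By induction, all the coefficients of the deformed symbol lie in $\mathbb K[[\varepsilon]]$.

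Now apply Proposition \ref{tdep} to $G_\varepsilon$, with $g\ge2$. The term $\cE_g$ lies in $\mathbb K((\varepsilon))$, since its denominator is nonzero for small $\varepsilon\ne0$. Its value at $\bt=0$ is rational in $x$ and $\varepsilon$, and does not depend on $\bs$. So the generating function for $G_\varepsilon$ lies in $\mathbb K((\varepsilon))$. By \eqref{tau}, it is a power series in $\varepsilon$ with constant term $E_g$. Hence $E_g\in\mathbb K$. For $g=1$, apply the same argument to $e^{24\kappa E_1}$.

\subsection{The Case $\kappa=0$}\label{kappazero}

Here $d=1$ and $\sum\sigma_\nu=1$, and there are no parameters $\bs$. If $m=1$, every map counted is a star and $E_g=0$ for $g\ge1$. So let $m\ge2$.

From $\cL\bar\cL=G(\cM)$ and $\cM=\bar\cL+O(1)$ we get $\cL=1$ at $\eta=0$. Replace $\Pi$ by $\Pi/\eta$ in the definitions of $N$ and $K$. They remain polynomials, and $N$ now has degree $D-1$. At $\bt=0$ we have $Q\sim(x+\sum\sigma_\nu a_\nu)/w$ as $w\to\infty$. So $N(0)\ne0$ once one more value of $x$ is excluded. Define $\cE_g$ by summing over these $D-1$ critical points, and take $X=\cL$ in \eqref{var}.

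In Lemma \ref{genusone}, the form $\alpha$ is now regular at $0$. So the lemma holds with $24\cE_1$ given by the first two terms of \eqref{E1raw}, which form the logarithm of a rational function of $u,u'$. Proposition \ref{tdep} follows as before. It gives local universality for simple $G$, because $\cE_g|_{\bt=0}$ depends only on $x$.

Proposition \ref{indep} holds for $D-1$ local coordinates on the hypersurface $\cL(0)=1$. Indeed $\Pi\,\delta\ell$ runs over all polynomials of degree less than $D-1$ as $\delta$ runs over its tangent space. The two preceding subsections then apply, with $e^{24E_1}$ in genus one. This completes the proof of Theorem \ref{dichotomy}.

\subsection{Non-Orientable Surfaces and the Sphere}

We prove Theorem \ref{surfaces}. Let $o_h(n)$ and $c_h(n)$ count rooted one-vertex maps with $n$ edges on the orientable and the non-orientable surface of Euler characteristic $2-h$. Each is zero if there is no such surface. By Harer and Zagier \cite{HZ}, $o_h(n)$ is the $n$-th Catalan number times a polynomial in $n$.

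Ledoux's recursion \cite{L} couples the moments of the Gaussian orthogonal and unitary ensembles. Written coefficient by coefficient, it states that for $n\ge2$
\begin{equation}\label{ledoux}
\begin{split}
c_h(n)={}&4c_h(n-1)-2c_{h-1}(n-1)+o_{h-1}(n-1)\\
&+(2n-2)(2n-3)\bigl(4c_{h-2}(n-2)+3o_{h-2}(n-2)\bigr).
\end{split}
\end{equation}
The ring $\mathbb Q[z^{\pm1},(1-4z)^{-1/2}]$ contains each series $\sum_no_h(n)z^n$. It is closed under differentiation and under division by $1-4z$. By induction on $h$, it contains each $\sum_nc_h(n)z^n$. Hence, for large $n$,
\[
c_h(n)=4^nq_h(n)+\binom{2n}n\rho_h(n),
\]
with $q_h$ a polynomial and $\rho_h$ rational. This decomposition is unique, because $4^n/\binom{2n}n\sim\sqrt{\pi n}$.

From \eqref{ledoux} and $c_1(1)=1$ we get $c_1(n)=\frac12\bigl(4^n-\binom{2n}n\bigr)$. So $q_0=0$, $q_1=\frac12$, and for $h\ge2$
\[
q_h(n)-q_h(n-1)=-\tfrac12q_{h-1}(n-1)+\tfrac14(2n-2)(2n-3)\,q_{h-2}(n-2).
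\]
By induction, $q_{2k+1}$ has degree $3k$ and a positive leading coefficient, while $q_{2k+2}$ has degree $3k+1$ and a negative one. Indeed, for odd $h$ the second term on the right has the larger degree. For even $h\ge4$ the two terms have the same degree and the same sign, and for $h=2$ only the first is present. In particular $q_h\ne0$ for all $h\ge1$.

For ordinary maps, the string equations read $h_0=[\eta^0]\sum_jt_j\cL^{j-1}$ and $f_0=x+[\eta^{-1}]\sum_jt_j\cL^{j-1}$. To first order in $\bt$, therefore,
\begin{align*}
f_0&=x+\frac12\sum_{n\ge1}\binom{2n}nx^nt_{2n},&
h_0&=\sum_{n\ge0}\binom{2n}nx^nt_{2n+1},\\
\widetilde E_h&=\sum_{n\ge1}\frac{c_h(n)}{4n}\,x^{n+1-h}t_{2n},&
E_0&=\sum_{n\ge1}\binom{2n}n\frac{x^{n+1}t_{2n}}{2n(n+1)} .
\end{align*}
At $x=1$, applying $\p_x^k$ multiplies the $n$-th coefficient by a polynomial in $n$ of degree exactly $k$. So the $\bt$-gradients of the $f_0^{(k)}$ and $h_0^{(k)}$ are linearly independent. On even valences they span the polynomial multiples of $\binom{2n}n$.

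A linear relation involving some $\p_x^k\widetilde E_h$ would give $P(n)c_h(n)=\tilde P(n)\binom{2n}n$, with polynomials $P\ne0$ and $\tilde P$. This forces $q_h=0$, which is false. Similarly, no nonzero combination of $1/(n(n+1))$ and $1/n$ is a polynomial, which settles $E_0$ and $\p_xE_0$. The remaining direction of Theorem \ref{surfaces} is given by \eqref{EW1} and \eqref{maps}. \qed

\begin{thebibliography}{99}
\bibitem{ACEH} A. Alexandrov, G. Chapuy, B. Eynard, J. Harnad, Weighted Hurwitz numbers and topological recursion, Comm. Math. Phys. 375 (2020).
\bibitem{BGH} A. Barhoumi, R. Gharakhloo, N. Hayford, Universal asymptotics and exact enumeration of Eulerian maps, arXiv:2607.14342.
\bibitem{BCCG} V. Bonzom, G. Chapuy, S. Charbonnier, E. Garcia-Failde, Topological recursion for Orlov--Scherbin tau functions, and constellations with internal faces, arXiv:2206.14768.
\bibitem{BDKS} B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type, J. London Math. Soc. 109 (2024); arXiv:2012.14723.
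\bibitem{CLPS} G. Carlet, J. van de Leur, H. Posthuma, S. Shadrin, Enumeration of hypermaps and Hirota equations for extended rationally constrained KP, arXiv:2211.12259.
\bibitem{CF} G. Chapuy, W. Fang, Generating functions of bipartite maps on orientable surfaces, arXiv:1502.06239.
\bibitem{Du} B. Dubrovin, Hamiltonian perturbations of hyperbolic PDEs: from classification results to the properties of solutions, in \emph{New Trends in Mathematical Physics}, Springer, 2009.
\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.
\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, Identification of the Givental formula with the spectral curve topological recursion procedure, Comm. Math. Phys. 328 (2014); arXiv:1211.4021.
\bibitem{EX} T. Eguchi, C.-S. Xiong, Quantum cohomology at higher genus: topological recursion relations and Virasoro conditions, Adv. Theor. Math. Phys. 2 (1998).
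\bibitem{EW} N. M. Ercolani, P. Waters, Relating random matrix map enumeration to a universal symbol calculus for recurrence operators in terms of Bessel--Appell polynomials, arXiv:1907.08026.
\bibitem{Ey} B. Eynard, Invariants of spectral curves and intersection theory of moduli spaces of complex curves, Commun. Number Theory Phys. 8 (2014).
\bibitem{EKK} B. Eynard, A. Kokotov, D. Korotkin, Genus one contribution to free energy in Hermitian two-matrix model, Nucl. Phys. B 694 (2004).
\bibitem{EO} B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. 1 (2007).
\bibitem{GXYZ} E. Garcia-Failde, J. Xu, D. Yang, D. Zagier, On enumeration of $b$-angulations of surfaces from an integrability perspective, arXiv:2604.26354.
\bibitem{Ge} E. Getzler, The jet-space of a Frobenius manifold and higher-genus Gromov--Witten invariants, arXiv:math/0211338.
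\bibitem{Gi} A. Givental, Semisimple Frobenius structures at higher genus, Int. Math. Res. Not. (2001).
\bibitem{GH} M. Guay-Paquet, J. Harnad, Generating functions for weighted Hurwitz numbers, J. Math. Phys. 58 (2017).
\bibitem{HZ} J. Harer, D. Zagier, The Euler characteristic of the moduli space of curves, Invent. Math. 85 (1986).
\bibitem{H} A. Hock, Symplectic (non-)invariance of the free energy in topological recursion, Comm. Math. Phys. (2025).
\bibitem{HY} Z. Huang, D. Yang, On enumeration of $l$-hypermaps, arXiv:2509.11848.
\bibitem{L} M. Ledoux, A recursion formula for the moments of the Gaussian orthogonal ensemble, Ann. Inst. H. Poincar\'e Probab. Statist. 45 (2009).
\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford, 1995.
\bibitem{W} P. Waters, Solution of string equations for asymmetric potentials, Nucl. Phys. B 899 (2015).
\bibitem{Y} D. Yang, GUE via Frobenius manifolds. I. From matrix gravity to topological gravity and back, arXiv:2205.01618.
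\bibitem{YZ} D. Yang, J. Zhou, Grothendieck's dessins d'enfants in a web of dualities. III, arXiv:2204.11074.
\end{thebibliography}

\end{document}
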